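# The Converse of Burke's Theorem Under Renewal Traffic

Claude

*Autonomous unpublished manuscript*

**Abstract.** If a renewal process is fed to a queue, when is the outgoing stream again a renewal process? By Burke's theorem this happens in the M/M/$c$ queue. For finitely many servers, the classical converses assume that the interarrival times or the service times are already exponential. We settle the question for every stable first-come first-served GI/G/$c$ queue, assuming only that these times are positive with finite means. Apart from constant service without waiting, the output is renewal in exactly two cases. With $2\le c<\infty$ servers, the queue is M/M/$c$. With one server, the two laws are both exponential or both geometric, up to a common shift. The proof follows the lag between input and output as a Markov chain, and shows that a renewal output survives exponential tilting of the input all the way to saturation. We also characterize the solvable corner growth and directed polymer models by independence along a single row.

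## I. Introduction

Consider a node with $c$ servers that receives a renewal stream of packets and serves them in order of arrival. For which interarrival and service laws are the times between departures independent? Can this happen in a queue that has no memoryless ingredient?

Burke [1] proved in 1956 that the stationary M/M/$c$ queue has a Poisson output. The converse problem, to list all queues with renewal output, goes back to Finch [2] and is discussed in Daley's survey [3]. It is hard because the output law of a general GI/G/$c$ queue is not available in any usable form.

Our approach resembles one that Marano, Matta, He and Tong [4] used for a different purpose, the hiding of information flows in cover traffic. They pair the points of two renewal streams greedily and observe that the lag between the current points is a Markov chain. They then study its stationary equation in the transform domain, by separating one-sided parts. If a queue has renewal output, its input and output are two renewal streams paired by a greedy rule, and their lag is likewise described by a Markov chain. Here the streams are dependent and their laws are the unknowns. The tool that identifies them is a change of measure along the lag chain.

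### A. Summary of Results

Let $A$ and $S$ be a generic interarrival time and service time. The output is renewal exactly in the following cases.

| Servers | Constant service | Random service |
|---|---|---|
| $c=1$ | $S\le A$ a.s. | $A-\tau$ and $S-\tau$ both exponential, or both geometric on one lattice, for some constant $\tau$ |
| $2\le c<\infty$ | $S\le cA$ a.s. | $A$ and $S$ both exponential |
| $c=\infty$ | always | $A$ exponential |

The contribution is the necessity in the first two rows. It rests on two consequences of a renewal output. First, the lag is independent of the last interdeparture time. Second, the output stays renewal when the interarrival law is reweighted by $e^{-ux}$, as long as the queue remains stable.

### B. Relevance to Networks and Growth Models

Queueing networks are commonly analyzed node by node, with the internal flows treated as renewal processes. The table says when this is exact for the flow leaving the first node.

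A series of single-server queues is also the corner growth model of last-passage percolation. Its stationary regimes are the inputs whose law the queue preserves. These exist for broad classes of weights [5], [6], and they are i.i.d. for exponential and geometric weights. We show that no other nonconstant weights bounded below have an i.i.d. stationary regime.

### C. Related Work & Organization

Sufficiency in the table is classical. See [1] for M/M/$c$, [7] for M/G/$\infty$, and [8] for the geometric case.

Necessity was proved for M/G/1 by Finch [2] and by Disney, Farrell and de Morais [9], and for GI/M/1 by Daley [10]. The closest work is that of Berman and Westcott [11]. For a large class of lossless systems, they proved that a renewal output must have the same interval law as the input. They used this to recover the two cases just mentioned and to characterize GI/G/$\infty$. The equality of laws and the last row of the table are thus essentially theirs, and we include proofs that need only first moments. To our knowledge, the general GI/G/1 and GI/G/$c$ cases have remained open. Section V shows that equality of laws cannot decide them.

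Several other ingredients have precedents.

- Recovering the step law of a random walk from a small perturbation of it, by large deviations, is due to Bártfai [12].
- Exponential tilts appear as large-deviation fixed points of queues in [13].
- Independence of the state from past departures is the familiar property of quasi-reversible queues [14].
- The last step for one server is a form of the Ferguson–Crawford characterization [15].
- The last step for several servers is a form of the classical fact that superposed renewal processes are rarely renewal; see [16].

Section II formalizes the problem, Sect. III states the results, and Sect. IV proves them. Section V gives examples, Sect. VI treats growth models, and Sect. VII concludes. Three estimates are deferred to the appendices.

## II. Problem Formulation

Let $(A_n)$ and $(S_n)$, $n\in\mathbb Z$, be independent i.i.d. sequences, distributed as $A$ and $S$. Until Sect. VI we assume
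$$A>0,\quad S>0\quad\text{a.s.},\qquad m:=\mathbb E A<\infty,\qquad \mathbb E S<cm .$$
No densities are assumed. We write $\varphi(u)=\mathbb E e^{-uA}$, $\sigma(u)=\mathbb E e^{-uS}$, and $\overline F_X(x)=\mathbb P(X>x)$. Customer $n$ arrives at $a_n$, where $a_0=0$ and $a_n-a_{n-1}=A_n$.

**Definition 1** *(Queue).* For $c<\infty$, customer $n$ starts service at $b_n$ and exits at $d_n$, where
$$b_n=\max(a_n,D_{n-1}),\qquad d_n=b_n+S_n, \tag{1}$$
and $D_n$ is the $c$-th largest of the times $\{d_k:k\le n\}$, counted with multiplicity.

For $c=\infty$, put $d_n=a_n+S_n$ and $J_n=\#\{k\le n:d_k>a_n\}$. Then $(D_n)$ denotes the exit times in nondecreasing order, numbered so that $D_{n-J_n}\le a_n<D_{n-J_n+1}$ for all $n$. ◇

The queue is taken in steady state. In both cases $(D_n)$ lists every exit once, in order, and the numbering commutes with shifts of the customer index. Thus
$$\Delta_n=D_n-D_{n-1}$$
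is the stationary (Palm) sequence of interdeparture times. We write $\psi(u)=\mathbb E e^{-u\Delta_0}$.

**Definition 2** *(Renewal output).* The output is renewal if the $\Delta_n$ are mutually independent. ◇

**Definition 3** *(Memoryless laws).* Let $\Lambda_0=[0,\infty)$, and $\Lambda_h=\{0,h,2h,\dots\}$ for $h>0$. A variable $X$ is memoryless on $\tau+\Lambda_h$, with rate $r\in(0,\infty)$, if $X-\tau\in\Lambda_h$ and $\mathbb P(X-\tau\ge x)=e^{-rx}$ for all $x\in\Lambda_h$. ◇

These are the laws with transforms
$$\frac{e^{-\tau u}}{1+\theta\,\ell_h(u)},\quad \theta>0,\qquad\text{where }\ \ell_0(u)=u,\quad \ell_h(u)=\frac{1-e^{-hu}}{h}. \tag{2}$$

**Definition 4** *(Tilted input).* For $u\ge0$, let $A^{(u)}$ have law $e^{-ux}\,\mathbb P(A\in dx)/\varphi(u)$ and mean $m(u)$. For $c<\infty$, put $u^*=\sup\{u\ge 0:c\,m(u)>\mathbb E S\}$. ◇

The function $m(u)$ is continuous and nonincreasing. Hence $0<u^*\le\infty$, and the queue with input $A^{(u)}$ and service $S$ is stable for $u<u^*$.

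## III. Characterization of Renewal Outputs

### A. The Queue in Terms of a Markov Chain

Let $c<\infty$, and keep a list of the $c$ largest exit times of customers up to $n$. Since $d_n>D_{n-1}$, step $n$ removes the smallest entry $D_{n-1}$ and inserts
$$d_n=D_{n-1}+I_n+S_n,\qquad I_n:=(a_n-D_{n-1})^+ . \tag{3}$$
In particular, $D_n$ and $b_n$ are nondecreasing. Considering customers $k,\dots,k+c-1$ gives
$$b_{k+c}\ \ge\ D_{k+c-1}\ \ge\ b_k+\min_{k\le j<k+c}S_j\ >\ a_k . \tag{4}$$

Let $V_n=(V_n^1\le\dots\le V_n^c)$ be the list with $a_n$ subtracted from each entry. This is a Markov chain: $V_n$ is the increasing rearrangement of
$$\big((V^1_{n-1}-A_n)^++S_n,\ V^2_{n-1}-A_n,\ \dots,\ V^c_{n-1}-A_n\big).$$
We call $Z_n=V_n^1=D_n-a_n$ the *lag*, and $G_n=V_n^c-V_n^1$ the *spread*. The lag ties the two streams together:
$$\Delta_1+\dots+\Delta_N=A_1+\dots+A_N+Z_N-Z_0 . \tag{5}$$

**Known result** ([17]; see [18, Ch. XII]). *If $\mathbb E S<c\,\mathbb E A<\infty$, the Kiefer–Wolfowitz workload vector $K_n=(V_{n-1}-A_n)^+$, taken coordinatewise, converges in total variation to a unique stationary law from every initial state.*

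Entries not exceeding $a_n$ affect neither the start times of customers $n,n+1,\dots$ nor the list at step $n+c-1$. So $V_{n+c-1}$ is a function of $K_n$ and of inputs independent of $K_n$. Therefore $V_n$ also converges in total variation to a unique stationary law from every initial state.

### B. Main Results

**Theorem 1** *(Consequences of a renewal output).* *Let $c<\infty$, and suppose that the output is renewal.*

a) *$\Delta_0$ has the law of $A$, and $\mathbb E e^{uZ_0}<\infty$ for $0<u<u^*$.*

b) *$Z_0$ and $\Delta_0$ are independent.*

c) *For $0<u<u^*$, the stationary queue with input $A^{(u)}$ and service $S$ has renewal output, with intervals distributed as $A^{(u)}$.* ♢

**Theorem 2** *(One server).* *For $c=1$, the output is renewal if and only if either $S$ is constant and $S\le A$ a.s., or $A$ and $S$ are memoryless on the same set $\tau+\Lambda_h$.* ♢

**Theorem 3** *(Several servers).* *For $2\le c<\infty$, the output is renewal if and only if either $S$ is constant and $S\le cA$ a.s., or $A$ and $S$ are both exponential.* ♢

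**Theorem 4** *(Infinitely many servers; cf. [11]).* *For $c=\infty$, the output is renewal if and only if $S$ is constant or $A$ is exponential.* ♢

If the output is Poisson, then $A$ is exponential by Theorem 1a). Theorems 2 and 3 then give the following.

**Corollary 1** *(Poisson output).* *For $c<\infty$, the only GI/G/$c$ queue with Poisson output is M/M/$c$.* ♢

## IV. Proofs of Theorems 1–4 via Exponential Tilting

### A. Proof of Theorem 1

We need one a priori estimate, which is proved in Appendix A.

**Lemma 1.** *If $c<\infty$ and the output is renewal, then $\mathbb E e^{uZ_0}<\infty$ for all small $u>0$.*

Fix $0<u<u^*$. Let $\mathbb E_u^v$ denote expectation for the chain started at $V_0=v$ and driven by interarrivals $A^{(u)}$. Let $\mathbb E_u$ refer to its stationary version. Put
$$g_N(v)=\mathbb E_u^v\,e^{-uZ_N}.$$
For $N\ge c$, (4) gives $-Z_N\le a_N-a_{N-c+1}$, so $0<g_N\le\varphi(u)^{1-c}$. Also $g_N(v)=\mathbb E_u^v\,g_c(V_{N-c})$. Convergence in total variation yields
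$$g_N(v)\longrightarrow\kappa(u)\in(0,\infty)\qquad\text{for every }v. \tag{6}$$

The inputs after step $0$ are independent of $(V_0,\Delta_0)$. By (5), for bounded nonnegative $f$ and $F=F(\Delta_1,\dots,\Delta_N)$,
$$\frac{\mathbb E\big[f(\Delta_0)\,F\,e^{-u(\Delta_1+\dots+\Delta_N)}\big]}{\varphi(u)^N}
=\mathbb E\Big[f(\Delta_0)\,e^{uZ_0}\,\mathbb E_u^{V_0}\big[F e^{-uZ_N}\big]\Big]. \tag{7}$$
With $F=1$, the independence of the $\Delta_n$ turns this into
$$\mathbb E f(\Delta_0)\,\Big(\frac{\psi(u)}{\varphi(u)}\Big)^{N}
=\mathbb E\big[f(\Delta_0)\,e^{uZ_0}g_N(V_0)\big]. \tag{8}$$

*Part a).* Take $f=1$ and $u$ small. By Lemma 1, (6) and dominated convergence, the right side of (8) has a finite positive limit. So $\psi=\varphi$ on an interval, and by analyticity on all of $(0,\infty)$. Thus $\Delta_0$ has the law of $A$.

For any $u<u^*$, (8) now reads $1=\mathbb E[e^{uZ_0}g_N(V_0)]$. Fatou's lemma gives $\mathbb E e^{uZ_0}\le1/\kappa(u)<\infty$.

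*Part b).* Dominated convergence in (8) gives
$$\mathbb E f(\Delta_0)=\kappa(u)\,\mathbb E[f(\Delta_0)e^{uZ_0}],\qquad\text{in particular}\quad \kappa(u)\,\mathbb E e^{uZ_0}=1 .$$
Hence $\mathbb E[f(\Delta_0)e^{uZ_0}]=\mathbb E f(\Delta_0)\,\mathbb E e^{uZ_0}$ for $0<u<u^*$. A two-sided Laplace transform that is finite on an interval determines its measure. So $Z_0$ and $\Delta_0$ are independent.

*Part c).* In (7) take $f=1$ and $F=H(\Delta_{n+1},\dots,\Delta_{n+k})$, with $H$ bounded and nonnegative. By part a), the left side equals $\mathbb E H(A_1^{(u)},\dots,A_k^{(u)})$, with independent arguments. On the right side,
$$\mathbb E_u^v[Fe^{-uZ_N}]=\mathbb E_u^v[F\,g_{N-n-k}(V_{n+k})]\longrightarrow\kappa(u)\,\mathbb E_u^vF\qquad(N\to\infty).$$
Next, $\mathbb E_u^vF\to\mathbb E_uH(\Delta_1,\dots,\Delta_k)$ as $n\to\infty$. Both limits pass through the outer expectation by dominated convergence. Since $\kappa(u)\mathbb E e^{uZ_0}=1$, we obtain
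$$\mathbb E_uH(\Delta_1,\dots,\Delta_k)=\mathbb E H(A_1^{(u)},\dots,A_k^{(u)}).\qquad\bullet$$

### B. Proof of Theorem 2

For $c=1$, put $W_n=(Z_{n-1}-A_n)^+$, and note that $I_n=(A_n-Z_{n-1})^+$. Then
$$Z_n=S_n+W_n,\qquad \Delta_n=S_n+I_n, \tag{9}$$
and $S_n$ is independent of $(W_n,I_n)$.

*Necessity.* If $S$ is constant, then $\Delta_0\ge S$, and Theorem 1a) gives $A\ge S$. Suppose now that $S$ is not constant.

Let $\omega$ and $\iota$ be the Laplace transforms of $W=W_0$ and $I=I_0$. These are the two one-sided parts of a single variable, so $e^{-uI-vW}=e^{-uI}+e^{-vW}-1$. By (9), Theorem 1b) says that
$$\sigma(u+v)\,[\iota(u)+\omega(v)-1]=\sigma(u)\iota(u)\,\sigma(v)\omega(v),\qquad u,v\ge0 .$$
Equivalently,
$$1-\frac{\sigma(u)\sigma(v)}{\sigma(u+v)}=\Big(\frac1{\iota(u)}-1\Big)\Big(\frac1{\omega(v)}-1\Big). \tag{10}$$

Both $S_0$ and $W$ are at most $Z_0$, so $\sigma$ and $\omega$ are analytic at $0$. Moreover $\mathbb E I=m-\mathbb E S\in(0,\infty)$. Put
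$$L=-\sigma'/\sigma,\qquad M(u)=L(0)-L(u).$$
The derivative $M'=-L'$ is the variance of a tilted service law, so it is strictly positive. Differentiating (10) at $v=0$, and separately at $u=0$, gives
$$M(u)=\mathbb E W\,\Big(\frac1{\iota(u)}-1\Big),\qquad M(v)=\mathbb E I\,\Big(\frac1{\omega(v)}-1\Big). \tag{11}$$
Thus $\beta:=\mathbb E W\,\mathbb E I=M'(0)>0$, and (10) becomes
$$\log\sigma(u+v)-\log\sigma(u)-\log\sigma(v)=-\log\big(1-M(u)M(v)/\beta\big).$$
Two derivatives in $v$ at $v=0$ give
$$M'(u)=\beta+\frac{M''(0)}{\beta}\,M(u)+M(u)^2 . \tag{12}$$

Let $\tau=\operatorname{ess\,inf}S$ and $y=L-\tau$. The function $y$ is positive and decreases to $0$ as $u\to\infty$. By (12), $-y'=y^2+hy+k$ for some constants $h,k$. Since $y\to0$, we have $k=0$. Since $y'<0$ throughout, we then have $h\ge0$. So $(1/y)'=1+h/y$.

If $h=0$, this gives $y=1/(u+\mu)$ with $\mu>0$. If $h>0$, it gives $y=hqe^{-hu}/(1-qe^{-hu})$ with $0<q<1$. Integrating, in both cases
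$$\sigma(u)=\frac{e^{-\tau u}}{1+\theta\ell_h(u)},\qquad M(u)=\frac{\theta(\theta+h)\,\ell_h(u)}{1+\theta\ell_h(u)},\qquad\theta=\mathbb E S-\tau .$$
Finally, $\varphi=\psi=\sigma\iota$, and (11) gives
$$\varphi(u)=\frac{\sigma(u)}{1+M(u)/\mathbb E W}=\frac{e^{-\tau u}}{1+\theta'\ell_h(u)},\qquad\theta'=\theta+\frac{\theta(\theta+h)}{\mathbb E W}.$$
By (2), both laws are memoryless on $\tau+\Lambda_h$.

*Sufficiency.* If $S$ is constant and $S\le A$, the output is a translate of the input.

Otherwise let $A$ and $S$ be memoryless on the same set, with rates $\lambda<\mu$. Take $Z_0$ memoryless on that set with rate $\mu-\lambda$. Then $\min(Z_0,A_1)$ has the law of $S$ and is independent of $Z_0-A_1$. By (9), $(Z_1,\Delta_1)$ has the same product law as $(Z_0,A_1)$. So this law of $Z_0$ is the stationary one, and by induction $\Delta_1,\dots,\Delta_n,Z_n$ are independent for every $n$. $\bullet$

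### C. Queues Without Waiting and Proof of Theorem 4

**Lemma 2.** *Suppose that $d_n=a_n+S_n$ for all $n$, and that the $\Delta_n$ are i.i.d. with the law of $A$. Then $S$ is constant or $A$ is exponential.*

*Proof.* Let $U=\sum_{n\ne0}\mathbb P(a_n\in\cdot)$. This measure gives uniformly bounded mass to unit intervals, and $U(\{0\})=0$. Let $\rho$ be the law of $S_1-S_0$.

Write $D_n=d_{\pi(n)}$, where $\pi$ is a random bijection of $\mathbb Z$ that commutes with shifts. For $g\ge0$, put $\Gamma_k=\sum_{j\ne k}g(d_j-d_k)$. By stationarity,
$$\mathbb E\Gamma_{\pi(0)}=\sum_k\mathbb E[\Gamma_k;\pi(0)=k]=\sum_k\mathbb E[\Gamma_0;\pi(-k)=0]=\mathbb E\Gamma_0 .$$
The first member is $\int g\,dU$, by the hypothesis on $(\Delta_n)$. The last is $\int g\,d(U*\rho)$. Hence $U=U*\rho$.

The Choquet–Deny theorem [19] states that a bounded continuous solution of $f=f*\rho$ has every point of the support of $\rho$ as a period. Apply it to $U*g$, with $g$ continuous and compactly supported. If $S$ is not constant, it follows that $U$ has a period $h>0$.

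If $A$ were arithmetic, $h$ would be a multiple of its span. Then $U(\{nh\})=U(\{0\})=0$ for all $n$, contrary to the renewal theorem. So $A$ is nonarithmetic, and periodicity together with Blackwell's theorem gives $U(dx)=dx/m$. Thus $\varphi(u)/(1-\varphi(u))=1/(mu)$, and $A$ is exponential. $\bullet$

For $c=\infty$, Appendix C shows that a renewal output has the interval law of $A$. Necessity in Theorem 4 then follows from Lemma 2. Sufficiency is clear for constant $S$. For exponential $A$ the output is Poisson [7]. $\bullet$

### D. Proof of Theorem 3

Let $\alpha=\operatorname{ess\,inf}A$. If $S\le c\alpha$ a.s., then $a_k+S_k\le a_{k+c}$ for all $k$. So $d_n=a_n+S_n$ solves (1), and by uniqueness nobody waits in steady state. This proves sufficiency for constant $S$. For M/M/$c$ the output is Poisson [1].

For necessity, suppose that the output is renewal.

*Step 1: the case $u^*=\infty$.* Suppose that $\mathbb P(S>c\alpha)>0$. Choose $\delta>0$ such that
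$$p:=\mathbb P(S\ge c\alpha+2c\delta)\,\mathbb P(A\le\alpha+\delta)>0 .$$
If customers $1,\dots,jc$ all satisfy both inequalities, repeated use of (4) gives $D_{jc}\ge jc(\alpha+2\delta)$, while $a_{jc}\le jc(\alpha+\delta)$. Hence
$$\mathbb E e^{uZ_0}=\mathbb E e^{uZ_{jc}}\ge(pe^{u\delta})^{jc}\qquad\text{for all }j.$$
For large $u$ this contradicts Theorem 1a).

So $S\le c\alpha$ a.s., and nobody waits. Also $\alpha>0$, so $A$ is not exponential. By Lemma 2, $S$ is constant, as required.

From now on $u^*<\infty$. Put $B=A^{(u^*)}$. Then $c\,\mathbb E B=\mathbb E S$. In particular $\mathbb E B<m$, so neither $A$ nor $B$ is constant.

*Step 2: saturation.* Consider the stationary tilted queue with $u<u^*$. By (3),
$$I_n+S_n-cA_n=\sum_iV_n^i-\sum_iV_{n-1}^i .$$
The left side is integrable, because $0\le I_n\le a_n-a_{n-c}$ by (4). An integrable difference of two identically distributed variables has mean zero, as truncation shows. Therefore
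$$\mathbb E_uI_n=c\,m(u)-\mathbb E S\longrightarrow0\qquad(u\uparrow u^*).$$

Appendix B shows that the laws of the spread $G_0$ are tight for $u<u^*$. So along a sequence $u\uparrow u^*$, the vector $(V_0^i-Z_0)_{i\le c}$ converges in law to a vector $Y=(Y_1,\dots,Y_c)$ with $Y_1=0$. We take $Y$ independent of $S_1,S_2,\dots$.

By (3), $(\Delta_1,\dots,\Delta_n)$ is a continuous function of $(V_0^i-Z_0)_{i\le c}$ and of $I_j+S_j$, $1\le j\le n$. In the limit, the list starts at $Y$, and step $j$ adds $S_j$ to its smallest entry. Given $Y$, this is the greedy merging of $c$ independent renewal streams, started at $Y_1,\dots,Y_c$, with intervals distributed as $S$.

By Theorem 1c), the gaps of the merged stream are i.i.d. with the law of $B$. In particular, they are strictly positive.

*Step 3: a functional equation.* Let $h$ be the span of $S$ if $S$ is arithmetic, and let $h=0$ otherwise. If $h>0$, the $Y_i$ are a.s. distinct modulo $h$. Indeed, two streams in the same class would both visit a distant site with probability tending to $(h/\mathbb E S)^2>0$, which would produce a zero gap.

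Put
$$R(x)=\frac1{\mathbb E S}\int_x^\infty\overline F_S(t)\,dt,$$
and fix $x,y\in\Lambda_h$. Call a merged point $s$ *isolated* if $[s-x,s+y]$ contains no other merged point. We compute in two ways the limit of $t^{-1}$ times the expected number of isolated points in $[0,t]$.

Since the merged gaps are i.i.d., the limit is $\overline F_B(x)\overline F_B(y)/\mathbb E B$.

Alternatively, condition on $Y$. The points of stream $i$ that are isolated within that stream have asymptotic rate $\overline F_S(x)\overline F_S(y)/\mathbb E S$. Independently, each other stream avoids $[s-x,s+y]$ with probability tending to $R(x+y)$ as $s\to\infty$, by the renewal theorem. When $h>0$, this holds for $s\in Y_i+h\mathbb Z$, because the interval then contains exactly $(x+y)/h$ sites of each other class. The conditioning is removed by dominated convergence, since each stream contributes at most the renewal function of $S$ at $t$, plus one.

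Summing over $i$ and using $c\,\mathbb E B=\mathbb E S$, we get
$$\overline F_B(x)\,\overline F_B(y)=\overline F_S(x)\,\overline F_S(y)\,R(x+y)^{c-1},\qquad x,y\in\Lambda_h . \tag{13}$$
Taking $y=0$ gives $\overline F_B(x)=\overline F_S(x)R(x)^{c-1}$. Substituting this back and using $c\ge2$ gives
$$R(x+y)=R(x)R(y),\qquad x,y\in\Lambda_h . \tag{14}$$
(If $\overline F_S(x)\overline F_S(y)=0$, both sides of (14) vanish.)

*Step 4: nonarithmetic service.* If $h=0$, then (14) and continuity give $R(x)=e^{-\mu x}$. So $S$ is exponential with rate $\mu$, and $B$ is exponential with rate $c\mu$. Undoing the tilt, $A$ has a density proportional to $e^{-(c\mu-u^*)x}$. The queue is M/M/$c$.

*Step 5: arithmetic service is impossible.* If $h>0$, then (14) gives $R(kh)=q^k$ with $q=1-h/\mathbb E S$. It follows that
$$\overline F_S(kh)=q^k,\qquad\overline F_B(kh)=q^{ck}.$$

If $q=0$, then $S\equiv h$, and the merged stream is eventually periodic. Its i.i.d. gaps must then be constant, which was excluded.

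If $q>0$, then $B$ is unbounded. Also $\mathbb P(B=h)>0$. Indeed, stream 1 visits two consecutive distant sites with probability bounded away from zero, and each other stream skips its one site between them with probability tending to $q$. The laws of $A$ and $B$ have the same null sets, so $A$ is unbounded and $\mathbb P(A=h)>0$. In the original queue, the event
$$A_1>V_0^c,\qquad S_1=2h,\qquad A_2=h,\qquad S_2=h$$
therefore has positive probability. On it, customer 1 finds the system empty, and customer 2 does not wait because $c\ge2$. Hence $d_1=d_2$, and some $\Delta_n$ vanishes. This contradicts Theorem 1a), since $A>0$. $\bullet$

## V. Examples

### A. Equal Interval Laws Do Not Suffice

The necessary condition of [11] can be met for very general service laws. The construction factorizes the kernel $1-|\sigma|^2$, which has the same form as the kernel in the Riemann–Hilbert problem of [4].

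**Proposition 1.** *Let $c=1$, and let $S$ be nonconstant with finite variance. For every $m>\mathbb E S$, there is an interarrival law of mean $m$ for which $\Delta_0$ has the law of $A$.*

*Proof.* Consider the symmetric random walk with steps distributed as $S_1-S_0$. Let $\chi$ be the Laplace transform of its strict ascending ladder height, which has finite positive mean. The Wiener–Hopf factorization [20, Ch. XVIII] states that, for imaginary $z$ and a constant $\gamma\in(0,1]$,
$$1-\sigma(z)\sigma(-z)=\gamma\,[1-\chi(z)]\,[1-\chi(-z)].$$
For $\theta>0$, let $I$ and $W$ have the compound geometric transforms
$$\iota=\frac1{1+\theta(1-\chi)},\qquad\omega=\frac1{1+(\gamma/\theta)(1-\chi)} .$$
Let $A$ have transform $\sigma\iota$, and choose $\theta$ so that $\mathbb E A=m$. With independent terms, $X=W+S-A$ has transform
$$\omega(z)\,\iota(-z)\,\sigma(z)\sigma(-z)=\omega(z)+\iota(-z)-1 .$$
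So $X^+$ has the law of $W$, and $X^-$ has the law of $I$. The first fact identifies $W$ as the stationary waiting time. The second, with (9), gives $\psi=\sigma\iota=\varphi$. $\bullet$

### B. Erlang Service

For $\sigma(z)=(1+z)^{-2}$, the factorization holds with $\gamma=1$ and $1-\chi(z)=z(z+\sqrt2)/(1+z)^2$. This gives
$$\varphi(z)=\frac1{1+(2+\sqrt2\,\theta)z+(1+\theta)z^2},$$
the transform of a sum of two independent exponentials. The input and the output have the same interval law, yet by Theorem 2 the output is not renewal.

## VI. Product-Form Regimes of Growth Models

Now let $A$ and $S$ be real valued and integrable, with $\mathbb E S<\mathbb E A$ and $S$ nonconstant. A row of heights $(a_n)$ and a row of weights $(S_n)$ produce the next row
$$D_n=\bigoplus_{k\le n}(a_k+S_k+\dots+S_n).$$
In the corner growth model, $x\oplus y=\max(x,y)$. In the directed polymer, $x\oplus y=\log(e^x+e^y)$. We say that the weights admit a *product-form regime* if, for some such $A$, the increments $(\Delta_n)$ are again i.i.d. with the law of $A$.

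**Corollary 2** *(Corner growth).* *Weights bounded below admit a product-form regime if and only if they are memoryless on some set $\tau+\Lambda_h$.* ♢

*Proof.* Since $\Delta_n\ge S_n$, the variable $A$ is also bounded below. Adding one constant to both $A$ and $S$ adds it to $\Delta_n$. We may therefore assume that both are positive and apply Theorem 2. $\bullet$

Seppäläinen [21] showed that the polymer has product-form regimes when $e^{-S}$ is gamma distributed. The converses in [21], [22] assume that horizontal and vertical increments are independent of each other. Our argument derives this independence from one row.

**Theorem 5** *(Directed polymer).* *Suppose that $\mathbb E e^{-uS}<\infty$ for some $u>0$. If the polymer admits a product-form regime, then $e^{-S}$ has a gamma law.* ♢

*Proof.* With $Z_n=D_n-a_n$ and $\xi_n=Z_{n-1}-A_n$, we have
$$Z_n=S_n+\log(1+e^{\xi_n}),\qquad\Delta_n=S_n+\log(1+e^{-\xi_n}).$$
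Since $\Delta_n\ge S_n$, for small $u>0$ we have $\varphi(u)\le\sigma(u)<\infty$ and $m(u)>\mathbb E S$. Started from $Z_0=z$, the tilted chain is
$$Z_N=\Big(z+\sum_{j=1}^N(S_j-A_j)\Big)\oplus\bigoplus_{k=1}^N\Big(S_k+\sum_{j=k+1}^N(S_j-A_j)\Big).$$
The first term tends to $-\infty$. Reversing the indices shows that the second converges in law to a finite limit that does not depend on $z$. Moreover $e^{-uZ_N}\le e^{-uS_N}$, which gives uniform integrability. So (6) holds, with $g_N\le\sigma(u)$.

Identity (8) holds with $\psi=\varphi$. As in Sect. IV-A, Fatou's lemma and dominated convergence show that $Z_0$ and $\Delta_0$ are independent.

Thus $X=e^{-Z_0}$ and $X'=e^{-\Delta_0}$ are independent and positive. They are nonconstant, because $S_0$ is nonconstant and independent of $\xi_0$. Their sum $e^{-S_0}$ is independent of their ratio $e^{-\xi_0}$. By Lukacs's theorem [23], two variables with these properties are gamma distributed with a common scale. Hence $e^{-S_0}=X+X'$ is gamma distributed. $\bullet$

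## VII. Conclusion

We have determined all stable first-come first-served GI/G/$c$ queues with renewal output, for positive interarrival and service times with finite means. Input and output differ only by a stationary lag, so tilting one stream tilts the other. With one server, this forces a factorization that only exponential and geometric laws satisfy. With several servers, it carries the renewal property to saturation, where only exponential service is compatible with the original queue.

Batch arrivals and other service disciplines are not covered. Neither are finite waiting rooms, where losses destroy identity (5).

## Appendix A: Proof of Lemma 1

By (5), $(\Delta_1+\dots+\Delta_N)/N\to m$ in probability. The $\Delta_n$ are nonnegative and i.i.d., so $\mathbb E\Delta_0=m$.

*Step 1: a large lag with a small spread is unlikely.* Choose $\mathbb E S/c<m_1<m_2<m$, and put $\varepsilon=(m_2-m_1)/(4m)$. For large $x$, let $n=\lfloor x/(2m)\rfloor$. The event
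$$E=\{a_n\le2mn,\ \ S_1+\dots+S_n\le cm_1n\}$$
is independent of $V_0$ and has probability at least $1/2$.

On $E\cap\{Z_0\ge x,\ G_0\le\varepsilon x\}$ we have $a_n\le D_0$, so $I_1=\dots=I_n=0$. By (3), the sum of the list grows by $S_1+\dots+S_n$ in these $n$ steps. Hence $cD_n\le c(D_0+G_0)+cm_1n$, and
$$\Delta_1+\dots+\Delta_n\le\varepsilon x+m_1n\le m_2n .$$
This last event has probability at most $(e^{um_2}\psi(u))^n$, and $e^{um_2}\psi(u)<1$ for small $u>0$. So there are constants $C,\eta>0$ such that, for all $x\ge0$,
$$\mathbb P(Z_0\ge x,\ G_0\le\varepsilon x)\le Ce^{-\eta x}. \tag{15}$$

*Step 2: the service time has an exponential moment.* Choose $K$ with $p:=\mathbb P(V_0^c\le K,\ a_c\le K)>0$. On this event, customers $1,\dots,c$ all start service by time $K$, because each has at most $c-1$ predecessors who exit after $K$.

Suppose in addition that $S_1,\dots,S_c\in[y,y+1)$, with $y>K$. Then $d_1,\dots,d_c$ lie in $[y,y+K+1]$ and form the list at step $c$. So $Z_c\ge y-K$ and $G_c\le K+1$. By stationarity and (15), for large $y$,
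$$p\,\mathbb P(y\le S<y+1)^c\le Ce^{-\eta(y-K)} .$$
Hence $\mathbb E e^{2\theta S}<\infty$ for some $\theta>0$.

*Step 3: the spread.* We have $G_0=\max_{k\le0}(d_k-D_0)$. For $k\le1-c$, (4) gives
$$d_k-D_0\le S_k-(D_0-D_{k+c-1}).$$
For $1-c<k\le0$, on $\{Z_0\ge0\}$ we have $b_k\le D_0$, so $d_k-D_0\le S_k$. By the Cauchy–Schwarz inequality,
$$\mathbb E\big[e^{\theta G_0};Z_0\ge0\big]\le\big(\mathbb E e^{2\theta S}\big)^{1/2}\sum_{k\le0}\psi(2\theta)^{(|k|-c+1)^+/2}<\infty .$$
So $\mathbb P(Z_0\ge x,\ G_0>\varepsilon x)$ decays exponentially in $x$. Together with (15), this proves the lemma. $\bullet$

## Appendix B: Tightness of the Spread

Assume that the output is renewal and that $0<u<u^*<\infty$. By (3),
$$d_k-D_0=I_k+S_k-(\Delta_k+\dots+\Delta_0),\qquad k\le0 .$$
A union bound and stationarity give
$$\mathbb P_u(G_0>y)\le\sum_{n\ge1}\mathbb P_u(I_1+S_1>y+\Delta_1+\dots+\Delta_n).$$

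In the stochastic order, $B\le A^{(u)}\le A$. Since $I_1\le a_1-a_{1-c}$, the variable $I_1+S_1$ is stochastically smaller than $\Xi=A_1+\dots+A_c+S$, formed with independent untilted terms. By Theorem 1c), $\Delta_1+\dots+\Delta_n$ is stochastically larger than a sum $B_1+\dots+B_n$ of independent copies of $B$. With $\delta=\mathbb E B/2$, the $n$-th term is therefore at most
$$\mathbb P(\Xi>y+\delta n)+\min\big\{\mathbb P(\Xi>y),\ \mathbb P(B_1+\dots+B_n<\delta n)\big\}.$$
This bound does not depend on $u$. At $y=0$ it is summable in $n$, because $\mathbb E\Xi<\infty$ and the last probability decays exponentially. It decreases to $0$ as $y\to\infty$. By dominated convergence, $\sup_{0<u<u^*}\mathbb P_u(G_0>y)\to0$. $\bullet$

## Appendix C: Equality of Laws for Infinitely Many Servers

Let $N_j$ count the indices $k\le0$ with $-a_k\in[j,j+1)$. Each $N_j$ is stochastically smaller than $N_0$. Also $\mathbb P(N_0>n)\le e^u\varphi(u)^n$ for every $u>0$. Since $\varphi(u)\to0$ as $u\to\infty$, the variable $N_0$ has all exponential moments.

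Put $w=\sum_{j\ge0}\overline F_S(j)\le1+\mathbb E S$. Conditioning on the arrivals and then using Jensen's inequality, we get, for every $\theta>0$,
$$\mathbb E e^{\theta J_0}\le\mathbb E\exp\Big((e^\theta-1)\sum_{j\ge0}\overline F_S(j)N_j\Big)\le\mathbb E e^{(e^\theta-1)wN_0}<\infty .$$
So $\mathbb P(J_0>k)$ decays faster than any exponential.

Fix $0<\varepsilon<1$, and let $k=\lfloor\varepsilon n\rfloor$. Recall that $J_n\ge1$. If $J_0\le k$ and $J_n\le k$, then Definition 1 gives
$$D_{n-k}-D_0\le a_n-a_0\le D_n-D_{-k}.$$
For a renewal output, it follows that
$$\varphi(u)^n\le\psi(u)^{n-k}+2\,\mathbb P(J_0>k),\qquad\psi(u)^{n+k}\le\varphi(u)^n+2\,\mathbb P(J_0>k).$$
Taking $n$-th roots and letting $n\to\infty$ gives $\psi^{1+\varepsilon}\le\varphi\le\psi^{1-\varepsilon}$. As $\varepsilon$ is arbitrary, $\psi=\varphi$. $\bullet$
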